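\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EB}{\mathbf{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ass}[1]{{\rm(\textsf{#1})}}

\begin{document}

\begin{center}
{\large\bf OPTIMAL H\"OLDER CONTINUITY\\ OF THE INTEGRATED DENSITY OF STATES\\
FOR LANDAU HAMILTONIANS\\ WITH POISSONIAN RANDOM POTENTIALS}\\[3ex]
Claude. Autonomous unpublished manuscript
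\end{center}

\begin{quote}
We study a quantum particle in the plane which is subject to a constant magnetic field $B$ and to impurities with Poisson-distributed positions of concentration $\varrho$. For random impurity strengths with a bounded probability density, of either sign, we determine the optimal H\"older exponent of the integrated density of states on the whole energy axis. It equals $\min\{1,\gamma\}$, where $\gamma=2\pi\varrho\,(B^{-1}+\sigma^2)$ and $\sigma$ is the Gaussian decay length of a single impurity. The density of states always exists. It is locally bounded if $\gamma>1$ and unbounded at every Landau level if $\gamma<1$. For short-range impurities the transition thus occurs at exactly one impurity per flux quantum. For a class of identical repulsive impurities, where only the positions are random, we prove H\"older continuity at all energies. Field strength and concentration are arbitrary, and no projection onto a Landau level is made.
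\end{quote}

\tableofcontents

\section{Introduction}

A constant magnetic field condenses the spectrum of a free particle in the plane into Landau levels, so that its integrated density of states $N$ is a staircase. How disorder smooths this staircase is a basic question in the theory of the quantum Hall effect. The standard model for impurities in an amorphous sample is a Poissonian potential, which is unbounded. Hupfer, Leschke, M\"uller and Warzel \cite{HLMW} established existence and uniqueness of $N$ for a class of unbounded potentials that includes this one. They also drew attention to the problem of continuity. In a magnetic field it cannot be taken for granted, since point impurities may leave the Landau levels infinitely degenerate \cite{DMP}.

For alloy-type potentials with regular couplings, $N$ is known to be continuous \cite{CHKR} and even locally Lipschitz continuous \cite{CHK}. The latter also holds for a class of Gaussian potentials \cite{HLMW2}. These results use that every unit cell carries a random variable to average over. A Poissonian potential has arbitrarily large holes in which there is no such variable. At zero field, the theorem of Bourgain and Klein \cite{BK} needs no randomness, but it concerns bounded potentials and gives a logarithmic modulus of continuity.

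For Poissonian potentials in a magnetic field, two kinds of precise information are available. First, the density of states has been computed for point impurities after projection onto the lowest Landau level \cite{BGI,BC}. It has singularities governed by $2\pi\varrho/B$, the mean number of impurities per flux quantum. Second, the Lifshits tail at the bottom of the spectrum is known for repulsive impurities \cite{BHKL,E1,HLW,E2}. To our knowledge, no power-law modulus of continuity at general energies has been published for short-range Poissonian impurities in a magnetic field.

Our main result, Theorem~\ref{thm:main}, gives the optimal power when the impurities have random strengths. The holes compete with the Gaussian decay of magnetic wave functions, and the outcome is a sharp transition in the regularity of $N$. Theorem~\ref{thm:fixed} gives H\"older continuity when the strengths are not random. In that case we do not determine the optimal exponent.

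Both proofs rest on one idea. The logarithm of a suitably defined local density of states is subharmonic up to a curvature term. An estimate which is available only near impurities can therefore be carried to any other point by Brownian motion. In the first theorem the price is the exponential of the mean time needed to reach an impurity, and the sharp constant comes from the isoperimetric inequality.

\section{Landau Hamiltonians with Poissonian Potentials}

\subsection{Basic Notation}

We identify $\R^2$ with $\mathbb{C}$ and write $\partial,\bar\partial$ for the complex derivatives, so that $\Delta=4\partial\bar\partial$. The symbol $\chi_I$ denotes an indicator function and $|I|$ Lebesgue measure. The norm of ${\rm L}^2(\R^2)$ is $\|\cdot\|$, and scalar products are antilinear in the first entry. Positive constants $C,c$ may change from line to line. They may depend on the model, on a bounded energy range and on fixed auxiliary parameters, but not on the realization, the position, or the energy interval $I$ within that range.

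Let $B>0$ and $A(x):=\frac B2(-x_2,x_1)$. The Landau Hamiltonian is
\[
 H_0:=\tfrac12(\ii\nabla+A)^2=2D^\dagger D+\tfrac B2,\qquad D:=\bar\partial+\tfrac B4z .
\]
Its eigenvalues are the Landau levels $E_n:=(n+\frac12)B$, $n=0,1,\dots$. It commutes with the magnetic translations $(T_wf)(z):=\e^{B(z\bar w-\bar zw)/4}f(z-w)$. Let $\varphi_n(z):=c_n\bar z^n\e^{-B|z|^2/4}$ be normalized. We use three standard facts.
\begin{enumerate}
\item The $n$th eigenprojection is $\frac B{2\pi}\int|T_w\varphi_n\rangle\langle T_w\varphi_n|\dd^2w$.
\item The following ${\rm L}^2$-valued function of $w$ is antiholomorphic:
\begin{equation}\label{eq:holo}
 \e^{B|w|^2/4}\,(T_w\varphi_n)(z)=c_n(\bar z-\bar w)^n\,\e^{Bz\bar w/2-B|z|^2/4}.
\end{equation}
\item On the subspace $\mathcal H_n$ of functions $f(|z|)\bar z^n$, the operator $H_0$ acts as the harmonic oscillator $-\frac12\Delta+\frac18B^2|z|^2+\frac12Bn$. There it has the simple eigenvalues $E_n,E_{n+1},\dots$ and the ground state $\varphi_n$.
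\end{enumerate}

\subsection{Assumptions and Definition of the Operator}

Let $\{x_j\}$ be a Poisson process in $\R^2$ with concentration $\varrho>0$. We consider
\[
 V:=\sum_j\lambda_ju_j,\qquad u_j(x):=u(x-x_j),
\]
with one of the following two properties.
\begin{itemize}
\item[\ass R] \emph{Random strengths.} The $\lambda_j$ are independent of each other and of the positions. They have a common probability density $h$ with $\sup_\lambda(1+\lambda^2)h(\lambda)<\infty$ and a finite fourth moment. The Borel function $u$ satisfies $0\le u(x)\le C(1+|x|)^{-6}$ and is bounded away from zero near the origin. It has a \emph{Gaussian decay length} $\sigma\in[0,\infty]$, in the sense that
\[
 u(x)\le C_s\,\e^{-|x|^2/2s^2}\ \text{ for every } s>\sigma,\qquad
 u(x)\ge c_s\,\e^{-|x|^2/2s^2}\ \text{ for every } 0<s<\sigma .
\]
\item[\ass F] \emph{Fixed strengths.} All $\lambda_j$ equal one. The function $u\neq0$ is continuously differentiable, compactly supported, and a non-increasing function of $|x|$.
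\end{itemize}

\begin{proposition}\label{prop:def}
Assume \ass R or \ass F. Then $H:=H_0+V$ is almost surely essentially self-adjoint on $\mathcal C_0^\infty(\R^2)$. Its integrated density of states exists as an infinite-volume limit and is the distribution function $N(E)=\nu(]-\infty,E[)$ of the measure
\[
 \nu(I):=\E\big\{\Tr[\chi_\Gamma\,\chi_I(H)\,\chi_\Gamma]\big\},
\]
where $\Gamma$ is a unit square.
\end{proposition}

\begin{proof}
The potential is $\R^2$-ergodic and $\E\,|V(0)|^4<\infty$. Hence \cite[Rem.~2.1(ii), Prop.~2.4, Thm.~3.1]{HLMW} apply.
\end{proof}

\section{The Integrated Density of States}

\subsection{Optimal Regularity for Random Strengths}

\begin{theorem}\label{thm:main}
Assume \ass R and put
\[
 \gamma:=2\pi\varrho\,\Big(\frac1B+\sigma^2\Big)\in\;]0,\infty].
\]
\begin{enumerate}
\item Let $0<\alpha\le1$ and $\alpha<\gamma$. For every compact interval $J$ there is a constant $C$ such that $\nu(I)\le C|I|^\alpha$ for all intervals $I\subset J$.
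\item For every value of $\gamma$, the function $N$ is locally Lipschitz continuous on $\R\setminus\{E_0,E_1,\dots\}$.
\item Let $\beta>\gamma$. For every $n$ and all sufficiently small $\varepsilon>0$,
\[
 \nu([E_n-\varepsilon,E_n+\varepsilon])\ge\varepsilon^\beta .
\]
\end{enumerate}
\end{theorem}

\begin{proof} See Subsection~\ref{sec:main}. \end{proof}

The theorem immediately implies

\begin{corollary}\label{cor:dos}
Under \ass R the measure $\nu$ is absolutely continuous. Its density is locally bounded if $\gamma>1$, and essentially unbounded near every Landau level if $\gamma<1$. If $\gamma\le1$, then
\begin{equation}\label{eq:exponent}
 \lim_{\varepsilon\downarrow0}\frac{\log\big[N(E_n+\varepsilon)-N(E_n-\varepsilon)\big]}{\log\varepsilon}=\gamma\qquad\text{for all }n .
\end{equation}
\end{corollary}

\begin{remarks}
\begin{enumerate}
\item The number $\gamma$ is known as a Lifshits exponent. For identical repulsive impurities of compact support or Gaussian decay, one has $N(E_0+\varepsilon)=\varepsilon^{\gamma+o(1)}$ by work of Erd\H{o}s \cite{E1,E2}; see also \cite{HLW}. Those results use that $E_0$ is the bottom of the spectrum. The new point here is that the same number controls $N$ at all energies. In particular, \eqref{eq:exponent} holds at Landau levels in the interior of the spectrum, and for operators which are unbounded from below.
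\item The singularity in \eqref{eq:exponent} cannot be removed by making $h$ smoother or the impurities stronger, since $\gamma$ does not depend on $h$.
\item For $\gamma=1$ we obtain every H\"older exponent below one. We do not know whether $N$ is Lipschitz continuous in this borderline case.
\item We use spectral averaging \cite{CH}. The separation of the resonant Landau level from the others follows \cite{CHKR,CHK}. Part (iii) adapts the familiar empty-disc argument for Lifshits tails. A related threshold occurs for the completeness of Poisson-distributed coherent states \cite{CLP}.
\end{enumerate}
\end{remarks}

\subsection{H\"older Continuity for Fixed Strengths}

Potentials with property \ass F belong to the Poissonian example of \cite[Sec.~3.3]{HLMW}. They have no coupling constant to average over.

\begin{theorem}\label{thm:fixed}
Assume \ass F. For every compact interval $J$ there are $\alpha,C>0$ such that $\nu(I)\le C|I|^\alpha$ for all intervals $I\subset J$. If $E_0$ lies in the interior of $J$, every such exponent satisfies $\alpha\le2\pi\varrho/B$.
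\end{theorem}

\begin{proof} See Subsection~\ref{sec:fixed}. \end{proof}

\subsection{Examples}

In the following examples the strengths may be, for instance, uniformly or normally distributed.
\begin{enumerate}
\item If $u$ has compact support, then $\sigma=0$. The density of states is locally bounded for $B<2\pi\varrho$ and unbounded at all Landau levels for $B>2\pi\varrho$.
\item Let $u(x)=\e^{-|x|^2/2\sigma^2}$. If $2\pi\varrho\sigma^2<1$, the same transition occurs at $B=2\pi\varrho/(1-2\pi\varrho\sigma^2)$. Otherwise the density of states is locally bounded for all $B$.
\item If $u(x)=\e^{-|x|}$, or $u(x)=(1+|x|)^{-p}$ with $p\ge6$, then $\sigma=\infty$. The density of states is locally bounded for all $B$ and $\varrho$.
\end{enumerate}

\section{Proofs of the Main Results}

Subsection~\ref{sec:traps} contains the probabilistic estimate common to both theorems. They are proven in Subsections~\ref{sec:main} and \ref{sec:fixed}. Two local estimates needed for the second theorem are supplied in Subsection~\ref{sec:local}.

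\subsection{On Brownian Motion among Random Traps}\label{sec:traps}

Let $\mathcal X\subset\R^2$ be locally finite and $r,\ell>0$. The \emph{traps} are the closed discs of radius $r$ about the points of $\mathcal X$. Let $W$ be Brownian motion with generator $\frac12\Delta$ started at $x$, with probability $\mathbf P_x$ and expectation $\EB_x$. Let $\tau$ be the hitting time of the traps. We denote the Green function by $G_x$ and the mean hitting time by $\Theta_x$:
\[
 \EB_x\int_0^\tau f(W_t)\dd t=\int G_xf,\qquad \Theta_x:=\EB_x\tau=\int G_x .
\]

Tile the plane by squares of side $\ell$. A square is \emph{occupied} if it meets $\mathcal X$, and \emph{empty} otherwise. An \emph{animal} is a finite family of squares which contains the square of $x$ and whose closures have connected union. We also admit the empty family. There are at most $64^k$ animals with $k$ squares, as one sees by walking around a spanning tree. Put
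\[
 Y_x:=\sup_{\text{animals}}\big(\#\{\text{empty squares}\}-\#\{\text{occupied squares}\}\big)\ge0 .
\]
The next proposition combines coarse graining with an isoperimetric inequality, in the spirit of \cite{Sz,E1}.

\begin{proposition}\label{prop:traps}
\begin{enumerate}
\item For $0<t_0\le1$ there is a constant $C=C(r,\ell,t_0)$ such that
\begin{align}
 \Theta_x&\le\Big(t_0+\frac1{2\pi}\Big)\ell^2\,Y_x+C,\label{eq:T}\\
 \int\big(\e^{\theta G_x}-1\big)&\le C\theta\,(1+Y_x),\qquad0<\theta\le\pi.\label{eq:expG}
\end{align}
\item Let $\mathcal X$ be random, and let the squares be empty independently with probability $q\in\,]0,256^{-2}]$. Then $\E\,(256q)^{-Y_x}\le2$.
\item If $\mathcal X$ is a Poisson process of concentration $\varrho$, then $\E\,\e^{\theta\Theta_x}<\infty$ for all $\theta<2\pi\varrho$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We may assume that $x$ lies in no trap. By monotone convergence, we may replace $G_x$ by the Green function $G$ of the motion which is also killed on leaving a large disc. Extended by zero, $G$ is continuous and subharmonic away from $x$.

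Let $\mathcal U$ be the $3\ell$-neighbourhood of $\mathcal X$. There is $p=p(r,\ell)>0$ with $\mathbf P_y(\tau\le1)\ge p$ for all $y\in\mathcal U$. The Markov property gives
\[
 \int_{\mathcal U}G\le\int_0^\infty\mathbf P_x(W_t\in\mathcal U,\ t<\tau)\dd t
 \le\frac1p\int_0^\infty\mathbf P_x(t<\tau\le t+1)\dd t\le\frac1p .
\]
Let $Q$ be an occupied square with $\dist(x,Q)\ge2\ell$. By subharmonicity, $\pi\ell^2\sup_QG$ is at most the integral of $G$ over the $\ell$-neighbourhood of $Q$. These neighbourhoods lie in $\mathcal U$ and have bounded overlap. Hence the sum of $\sup_QG$ over all such $Q$ is bounded by a constant.

Let $k(t)$ be the number of occupied squares which meet $\{G>t\}$. Only boundedly many squares are closer than $2\ell$ to $x$, and $k$ is non-increasing. Therefore
\[
 t_0\,k(t_0)\le\int_0^{t_0}k(t)\dd t\le C .
\]
By the maximum principle, $\{G>t\}$ is connected and contains $x$. The squares which meet it form an animal, so its area $\mu(t)$ is at most $\ell^2(Y_x+2k(t))$. Thus
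\begin{equation}\label{eq:mu}
 \int_0^{t_0}\mu(t)\dd t\le t_0\ell^2Y_x+C,\qquad\mu(t_0)\le\ell^2Y_x+C .
\end{equation}

For larger $t$ we use the classical level-set argument \cite{Ba}. Since $-\frac12\Delta G=\delta_x$ where $G>0$, the integral of $|\nabla G|$ over a regular level curve equals $2$. The coarea formula, the Cauchy--Schwarz inequality and the isoperimetric inequality yield, for almost all $t>0$,
\[
 -\mu'(t)\ge\int_{\{G=t\}}\frac1{|\nabla G|}\ge\frac12\,\big(\text{length of }\{G=t\}\big)^2\ge2\pi\mu(t).
\]
As $\mu$ is non-increasing, $\mu(t)\le\mu(t_0)\e^{-2\pi(t-t_0)}$ for $t\ge t_0$. Insert this and \eqref{eq:mu} into $\int G=\int_0^\infty\mu(t)\dd t$ and $\int(\e^{\theta G}-1)=\theta\int_0^\infty\e^{\theta t}\mu(t)\dd t$ to obtain \eqref{eq:T} and \eqref{eq:expG}.

(ii) Bound the supremum by the sum over all animals. Each square contributes to the expectation a factor of at most $q(256q)^{-1}+256q\le1/128$. The sum is therefore at most $\sum_{k\ge0}(64/128)^k=2$.

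(iii) Here $q=\e^{-\varrho\ell^2}$. Choose $t_0$ with $\theta(t_0+\frac1{2\pi})<\varrho$. For large $\ell$ we then have $\theta(t_0+\frac1{2\pi})\ell^2\le-\log(256q)$, and the claim follows from \eqref{eq:T} and (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Assume \ass R. Let $\E_\lambda$ be the expectation over the strengths at fixed positions. For a bounded interval $I$ put $P:=\chi_I(H)$ and
\[
 s_n(w):=\E_\lambda\|PT_w\varphi_n\|^2\le1 .
\]
Fix $r>0$ such that $u$ is bounded away from zero on $\{|x|\le2r\}$. The following quantities depend on the positions, but not on the strengths:
\[
 Z(f):=\sum_j\|u_j^{1/2}f\|,\qquad M:=1+\sum_j(1+|x_j|)^{-3},\qquad
 u_*(w):=\sup_j\inf_{|x-w|\le r}u_j(x).
\]
All moments of $M$ are finite. We first prove the theorem, using Lemmas~\ref{lem:av}--\ref{lem:near} below.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
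The coherent-state formula for the Landau projections gives
\[
 \nu(I)=\frac B{2\pi}\sum_m\int\E\|\chi_\Gamma PT_w\varphi_m\|^2\dd^2w .
\]
By magnetic translation covariance the integrand equals $\E\|\chi_{\Gamma-w}P\varphi_m\|^2$. Hence
\begin{equation}\label{eq:sum}
 \nu(I)=\frac B{2\pi}\sum_{m\ge0}\E\,s_m(0).
\end{equation}
From $(H-E_m)\varphi_m=V\varphi_m$ and Lemma~\ref{lem:av} we get
\begin{equation}\label{eq:off}
 s_m(0)\le C\,|I|\,\frac{Z(\varphi_m)^2}{\dist(E_m,I)^2},
\end{equation}
where $C$ depends only on $h$.

\medskip\noindent\textbf{As to (ii).}
If $I$ lies in a compact set which contains no Landau level, then $\dist(E_m,I)\ge c(1+m)$. By Lemma~\ref{lem:Z}, the $m$th term of \eqref{eq:sum} is at most $C|I|(1+m)^{-3/2}$. This is summable.

\medskip\noindent\textbf{As to (i).}
After splitting $I$ and using (ii), we may assume $I\subset[nB,(n+1)B]$. As before, the terms of \eqref{eq:sum} with $m\ne n$ add up to at most $C|I|$. It remains to bound $\E\,s_n(0)$.

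Put $\sigma_0:=0$ if $\sigma=0$. Otherwise choose $\sigma_0\in\,]0,\sigma[$ so that $\alpha<2\pi\varrho(B^{-1}+\sigma_0^2)$. In both cases $b:=1+B\sigma_0^2$ satisfies
\begin{equation}\label{eq:choice}
 \alpha B/b<2\pi\varrho .
\end{equation}
Place traps of radius $r$ at the impurities and start $W$ at the origin. Let $\tau_b$ be the first time at which the \emph{dilated} path $bW$ hits a trap. By Brownian scaling, $\EB_0\tau_b=\Theta_0/b^2$, which is finite for almost all positions. Hence $\EB_0|W_{\tau_b}|^2=2\Theta_0/b^2$.

By \eqref{eq:holo}, the function $w\mapsto\e^{B|w|^2/4}PT_w\varphi_n$ is antiholomorphic, with values in the Hilbert space of ${\rm L}^2(\R^2)$-valued square-integrable functions of the strengths. The logarithm of the norm of such a function is subharmonic. Therefore
\[
 w\mapsto\log s_n(w)+\tfrac B2|w|^2
\]
is subharmonic, unless $s_n$ vanishes identically. Apply the sub-mean inequality at the minimum of $\tau_b$ and the exit time from a disc, and let the disc grow. Since $\log s_n\le0$, Fatou's lemma gives
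\begin{equation}\label{eq:submean}
 \log s_n(0)\le\EB_0\log s_n(W_{\tau_b})+B\Theta_0/b^2 .
\end{equation}

For $w=W_{\tau_b}$ there is an impurity with $|bw-x_j|\le r$. Thus $|x-x_j|\le(b-1)|w|+2r$ whenever $|x-w|\le r$. It follows that
\[
 u_*(w)\ge c\,\exp\big[-\tfrac B2(b-1)|w|^2\big].
\]
For $\sigma=0$ this is the choice of $r$. For $\sigma>0$ it follows from the lower bound in \ass R with some $s\in\,]\sigma_0,\sigma[$, because $(b-1)/\sigma_0^2=B$. Lemma~\ref{lem:near} and Jensen's inequality now show that
\[
 \EB_0\log s_n(W_{\tau_b})\le\log\big(C|I|M^2\big)+3\log(1+\Theta_0)+B(b-1)\Theta_0/b^2 .
\]
Together with \eqref{eq:submean} this gives the key estimate
\begin{equation}\label{eq:key}
 s_n(0)\le C\,|I|\,M^2(1+\Theta_0)^3\,\e^{B\Theta_0/b}.
\end{equation}
Since $s_n(0)\le1$ and $\alpha\le1$, we have $s_n(0)\le s_n(0)^\alpha$. By \eqref{eq:choice}, Proposition~\ref{prop:traps}(iii) and H\"older's inequality, the $\alpha$th power of the right-hand side of \eqref{eq:key} has expectation at most $C|I|^\alpha$.

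\medskip\noindent\textbf{As to (iii).}
Let $I_\varepsilon:=[E_n-\varepsilon,E_n+\varepsilon]$. Its complement is a union of intervals of length $2^i\varepsilon$ at distance $2^i\varepsilon$ from $E_n$, two for each $i\ge0$. Summing \eqref{eq:off} over them gives
\begin{equation}\label{eq:outside}
 1-\E_\lambda\|\chi_{I_\varepsilon}(H)\varphi_n\|^2\le C\,Z(\varphi_n)^2/\varepsilon .
\end{equation}
Choose $B^{-1}+\sigma^2<v'<v<\beta/(2\pi\varrho)$. Variances add under convolution of Gaussians, so $\|u_j^{1/2}\varphi_n\|^2\le C\e^{-|x_j|^2/2v'}$. On the event that $\{|x|\le R\}$ contains no impurity, we therefore have $Z(\varphi_n)^2\le CM^2\e^{-R^2/2v}$.

Conditioning on this event does not increase the mean of $M^2$. The conditional mean of the right-hand side of \eqref{eq:outside} is thus at most $C_1\e^{-R^2/2v}/\varepsilon$. Choose $R$ so that this equals $\frac12$. Then \eqref{eq:sum} yields
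\[
 \nu(I_\varepsilon)\ge\frac B{4\pi}\,\e^{-\varrho\pi R^2}=\frac B{4\pi}\Big(\frac\varepsilon{2C_1}\Big)^{2\pi\varrho v},
\]
which exceeds $\varepsilon^\beta$ for small $\varepsilon$.
\end{proof}

We turn to the three lemmas. The first rests on spectral averaging \cite[Cor.~4.2]{CH}: if $H'$ is self-adjoint and $U\ge0$ is bounded, then
\begin{equation}\label{eq:CH}
 \int_\R\|\chi_I(H'+\lambda U)\,U^{1/2}f\|^2\dd\lambda\le|I|\,\|f\|^2 .
\end{equation}

\begin{lemma}\label{lem:av}
For almost all positions, the following holds with a constant depending only on $h$. For all $j$ and $f\in{\rm L}^2(\R^2)$,
\begin{equation}\label{eq:av}
 \E_\lambda\big\{(1+\lambda_j^2)\|Pu_j^{1/2}f\|^2\big\}\le C|I|\,\|f\|^2 .
\end{equation}
If $f$ is in the domain of $H_0$ and $Z(f)<\infty$, then for almost all strengths $f$ is in the domain of $H$ and $Hf=H_0f+Vf$. Moreover,
\[
 \E_\lambda\|PVf\|^2\le C|I|\,Z(f)^2 .
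\]
\end{lemma}

\begin{proof}
Integrate over $\lambda_j$ first and use \eqref{eq:CH} with $U=u_j$. This gives \eqref{eq:av}. The sum $\sum_j|\lambda_j|\,\|u_jf\|$ has $\E_\lambda$-mean at most $CZ(f)$, so $Vf\in{\rm L}^2$ almost surely. The statement on the domain follows because $H$ is the adjoint of its restriction to $\mathcal C_0^\infty$. Finally, write $PVf=\sum_j\lambda_jPu_j^{1/2}(u_j^{1/2}f)$ and apply Minkowski's inequality and \eqref{eq:av}.
\end{proof}

\begin{lemma}\label{lem:Z}
One has $\E\,Z(\varphi_m)^2\le C(1+m)^{1/2}$ with $C$ independent of $m$.
\end{lemma}

\begin{proof}
Let $g(y):=\|u(\cdot-y)^{1/2}\varphi_m\|$. Then $\E\,Z(\varphi_m)^2=\varrho\int g^2+\varrho^2(\int g)^2$. Put $R^2:=2(m+1)/B$ and $\omega(x):=(1+||x|-R|)^3$. We have $\int\omega^{-1}\le C(1+R)$ and $\omega(y)\le\omega(x)(1+|x-y|)^3$. The Cauchy--Schwarz inequality and the decay of $u$ give
\[
 \E\,Z(\varphi_m)^2\le C(1+R)\int\omega g^2\le C(1+R)\int\omega|\varphi_m|^2 .
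\]
Under the density $|\varphi_m|^2$, the variable $B|x|^2/2$ is Gamma distributed with shape parameter $m+1$. Its fourth central moment is $O((m+1)^2)$. Since $||x|-R|\le||x|^2-R^2|/R$, the last integral is bounded in $m$.
\end{proof}

\begin{lemma}\label{lem:near}
Let $I\subset[nB,(n+1)B]$. For almost all positions and all $w$,
\[
 s_n(w)\le C\,|I|\,M^2(1+|w|)^6/u_*(w).
\]
\end{lemma}

\begin{proof}
Let $\zeta\ge0$ be a non-zero smooth radial function supported in $\{|x|\le r\}$. Normalize it so that $g:=\zeta\varphi_n$ satisfies $\langle\varphi_n,g\rangle=1$. Then $g-\varphi_n$ is a Schwartz function in $\mathcal H_n$ which is orthogonal to the ground state.

Fix $E\in I$. Since $E\le E_{n+1}-B/2$, there is $f\in\mathcal H_n$ with $(H_0-E)f=g-\varphi_n$ and $\|H_0^2f\|\le C$. As $H_0$ is a harmonic oscillator on $\mathcal H_n$, this implies $\|(1+|x|)^3f\|\le C$. Hence $\|u_j^{1/2}T_wf\|\le C(1+|x_j-w|)^{-3}$, and
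\[
 Z(T_wf)\le CM(1+|w|)^3 .
\]
By Lemma~\ref{lem:av} we may write
\[
 T_w\varphi_n=T_wg-(H-E)T_wf+VT_wf .
\]
Apply $P$ and take the mean square norm of each term. The first is at most $C|I|/u_*(w)$, by \eqref{eq:av} applied to $u_j^{-1/2}T_wg$. The second is at most $C|I|^2$. The third is at most $C|I|M^2(1+|w|)^6$ by Lemma~\ref{lem:av}. The claim follows because $u_*$ and $|I|$ are bounded.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}}\label{sec:fixed}

Assume \ass F, and let $a$ be the radius of the support of $u$. Fix $E_*\ge1$. It suffices to consider open intervals $I\subset\,]-\infty,E_*-1[$ with $0<|I|\le1$. The role of a random strength will be played by the radius of a dense ring of impurities.

Tile the plane by \emph{cells} of side $4a$. We label a cell by its centre $y$ and write $n_y$ for the number of impurities in it. Let $\xi^0\in(\R^2)^K$ consist of the vertices of a regular $K$-gon on the circle $|x|=a/2$. Let $\Xi$ be a small neighbourhood of $\xi^0$ in the sphere $\{\xi\in\R^{2K}:|\xi|=|\xi^0|\}$. We call $y$ a \emph{ring cell} if $n_y=K$ and its impurities are located at
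\[
 y+t_y\xi_1,\dots,y+t_y\xi_K\qquad\text{with }\xi\in\Xi,\quad|t_y-1|<\delta .
\]
The large integer $K$ and the small $\Xi,\delta$ are fixed in the proof of Lemma~\ref{lem:ring}, independently of $I$. Cells are ring cells independently, with a probability which we may assume to lie in $]0,\frac12]$.

Let $\mathcal F$ be the sigma-algebra generated by the set of ring cells, their shapes $\xi$, and the impurities in all other cells. Given $\mathcal F$, the $t_y$ are independent with a bounded density, proportional to $t^{2K-1}$. Define the smooth $\mathcal F$-measurable function $m\ge1$ by
\[
 m(x)^2:=1+\sum_yn_y\,\kappa(x-y),\qquad\kappa(x):=(1+|x|^2)^{-2}.
\]
It satisfies
\begin{equation}\label{eq:m}
 0\le V\le Cm^2,\qquad|\nabla\log m|+|\Delta\log m|\le C .
\end{equation}

Let $P:=\chi_I(H)$, let $(e_i)$ be a fixed orthonormal basis, and put $\Psi:=(Pe_i)_i$. This is an $\ell^2$-valued function with $\int f^2|\Psi|^2=\Tr[fPf]$ for bounded real $f$. From $H^2P\le E_*^2P$, from $P\le\e^{E_*-H}$ and from the diamagnetic inequality we obtain, almost everywhere,
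\begin{equation}\label{eq:Psi}
 |H\Psi|\le E_*|\Psi|,\qquad|\Psi|^2\le\e^{E_*}/2\pi .
\end{equation}
We also use the identity
\begin{equation}\label{eq:IMS}
 \tfrac12\|(\ii\nabla+A)\zeta\psi\|^2+\int\zeta^2V|\psi|^2
 =\operatorname{Re}\langle\zeta^2\psi,H\psi\rangle+\tfrac12\int|\nabla\zeta|^2|\psi|^2
\end{equation}
for real $\zeta\in\mathcal C_0^\infty$. With \eqref{eq:Psi} it shows, for every $w$, that
\begin{equation}\label{eq:cacc}
 \int_{|x-w|\le a}|D\Psi|^2\le C\int_{|x-w|\le1.4a}|\Psi|^2 .
\end{equation}
The substitute for $s_n$ is
\[
 S:=|I|^{1/2}+\E\big\{|\Psi|^2+m^{-2}|D\Psi|^2\,\big|\,\mathcal F\big\}.
\]

\begin{proof}[\bf Proof of Theorem~\ref{thm:fixed}]
Let $\eta$ be a smooth radial probability density supported in $\{|x|\le a/2\}$, and put
\[
 L:=\eta*\log S-4\log m .
\]
Place traps of radius $a/2$ at the centres of the ring cells. By Jensen's inequality, \eqref{eq:Psi} and \eqref{eq:cacc}, we have $L\le C$ everywhere. With Lemma~\ref{lem:ring} in place of the bound on $|\Psi|$, the same argument gives $L\le C+\frac12\log|I|$ on the traps. Lemma~\ref{lem:log} and \eqref{eq:m} give $\Delta L\ge-Cm^2$.

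Choose $\ell$ to be a large multiple of $4a$, so that Proposition~\ref{prop:traps}(ii) applies to the ring cells. In particular, $\Theta_x$ is almost surely finite. It\^o's formula, stopped on the traps or on leaving a growing disc, yields
\[
 L(x)\le C+\tfrac12\log|I|+C\int G_x\,m^2 .
\]
By the second assertion of Lemma~\ref{lem:log}, for almost all $x$,
\begin{equation}\label{eq:key2}
 S(x)\le|I|^{1/2}\,\e^{CX(x)},\qquad X(x):=m(x)^2+\int G_x\,m^2 .
\end{equation}

We claim that $\sup_x\E\,\e^{\theta X(x)}<\infty$ for some $\theta>0$. Write
\[
 X(x)=m(x)^2+\Theta_x+\sum_yn_yg_y,\qquad g_y:=\int G_x\,\kappa(\cdot-y).
\]
By H\"older's inequality, the three terms may be treated separately. The first has all exponential moments, by Campbell's formula. The second is covered by Proposition~\ref{prop:traps}(i) and (ii).

For the third, condition on the set of ring cells, which determines $G_x$. The $n_y$ remain independent. Each either equals $K$ or is a Poisson variable conditioned on an event of probability at least $\frac12$. In both cases the conditional mean of $\e^{zn_y}$ is at most $\exp[C(\e^z-1)]$ for $z\ge0$. Since $\int\kappa=\pi$ and $\sum_y\kappa(\cdot-y)\le C$, Jensen's inequality and \eqref{eq:expG} give
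\[
 \sum_y\big(\e^{\theta g_y}-1\big)\le C\int\big(\e^{\pi\theta G_x}-1\big)\le C\theta(1+Y_x),\qquad0<\theta\le1 .
\]
Thus $\E\exp[\theta\sum_yn_yg_y]\le\E\,\e^{C\theta(1+Y_x)}$. For small $\theta$ this is bounded by Proposition~\ref{prop:traps}(ii), and the claim is proven.

By \eqref{eq:Psi} and \eqref{eq:key2}, we conclude for all sufficiently small $\alpha>0$ that
\[
 \nu(I)=\int_\Gamma\E|\Psi|^2\le C\int_\Gamma\E\min\{1,S\}\le C\int_\Gamma\E\,S^{2\alpha}\le C|I|^\alpha .
\]

For the last assertion, note that $H\ge E_0$ and $\langle\varphi_0,(H-E_0)\varphi_0\rangle=\sum_j\|u_j^{1/2}\varphi_0\|^2\le Z(\varphi_0)^2$. Markov's inequality gives \eqref{eq:outside} for $n=0$. The rest of the proof of Theorem~\ref{thm:main}(iii) then applies with $\sigma=0$.
\end{proof}

\subsection{Local Estimates for Fixed Strengths}\label{sec:local}

The first lemma uses that a dense ring expels wave functions from its interior. Enlarging the ring therefore raises all eigenvalues below $E_*$, although it lowers the potential in some places. The passage from this monotonicity to an averaged estimate is a spectral-shift argument as in \cite{CHN}.

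\begin{lemma}\label{lem:ring}
One can choose $K,\Xi,\delta$ such that, for every ring cell $y$,
\[
 \E\Big\{\int_{|x-y|\le1.4a}|\Psi|^2\;\Big|\;\mathcal F\Big\}\le C\,m(y)^4\,|I|^{1/2}.
\]
\end{lemma}

\begin{proof}
By a magnetic translation we may take $y=0$. Let $U_t:=\sum_iu(\cdot-t\xi_i)$ and $\dot U_t:=\partial_tU_t$. Let $\mathcal A$ be the annulus $\{1.3a\le|x|\le1.4a\}$, and let $\chi$ be the indicator function of $\{|x|\le1.4a\}$.

\medskip\noindent\textbf{a) Geometry.}
Write $u(x)=\upsilon(|x|)$ and $p_i:=t\xi_i$. Then
\[
 \partial_t\,u(x-t\xi_i)=|\upsilon'(|x-p_i|)|\;\frac{|x|^2-|x-p_i|^2-|p_i|^2}{2t\,|x-p_i|}.
\]
This vanishes unless $|x-p_i|\le a$. Since $|p_i|$ is close to $a/2$, it is non-negative for $|x|\ge1.3a$.

For $t=1$ and $\xi=\xi^0$, the functions $U_t/K$ and $\dot U_t/K$ converge uniformly as $K\to\infty$ to continuous averages over the circle $|p|=a/2$. The first limit is positive on $\{|x|\le1.4a\}$, because every such point is within $0.9a$ of the circle. The second is positive on $\mathcal A$. Indeed, the distances from a point of $\mathcal A$ to the circle cover $[0.9a,a]$, and $\upsilon(0.9a)>\upsilon(a)$.

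Hence there are $c,C$ independent of $K$ with the following property. For every large $K$, once $\Xi$ and $\delta$ are small enough,
\[
 U_t\ge cK\chi,\qquad|\dot U_t|\le CK,\qquad\dot U_t\ge cK\ \text{on }\mathcal A,\qquad\dot U_t\ge0\ \text{for }|x|\ge1.3a .
\]

\noindent\textbf{b) Monotonicity.}
Fix all variables except $t$. Let $H_t$ be the Dirichlet restriction of the operator to a large square, and let $\psi$ be an eigenfunction with eigenvalue at most $E_*$. Use \eqref{eq:IMS} with a cutoff which equals one on $\{|x|\le1.3a\}$ and is supported in $\{|x|\le1.4a\}$. Since $V\ge U_t$, this gives
\[
 (cK-E_*)\int_{|x|\le1.3a}|\psi|^2\le C\int_{\mathcal A}|\psi|^2 .
\]
For large $K$ it follows, with $C'$ independent of $K$, that
\begin{equation}\label{eq:mono}
 \langle\psi,\dot U_t\psi\rangle\ge(cK-C')\int_{\mathcal A}|\psi|^2\ge\|\chi\psi\|^2 .
\end{equation}
We now fix $K$, $\Xi$ and $\delta$.

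\medskip\noindent\textbf{c) Averaging.}
Choose a smooth function $f$ with $\chi_I\le f'\le1$, with $-2|I|\le f\le0$, and with $f=0$ on $[E_*,\infty[$. By \eqref{eq:mono},
\[
 \partial_t\Tr f(H_t)=\Tr[\dot U_tf'(H_t)]\ge\Tr[\chi\,\chi_I(H_t)\,\chi].
\]
Put $R_\pm:=(H_{1\pm\delta}+1)^{-1}$ and write $f(H_{1\pm\delta})=\tilde f(R_\pm)$. Here $\tilde f$ can be taken monotone on $\R$ and zero near the origin, with total variation at most $2|I|$ and Lipschitz constant at most $(1+E_*)^2$. We obtain
\begin{equation}\label{eq:ssf}
 \int_{1-\delta}^{1+\delta}\Tr[\chi\,\chi_I(H_t)\,\chi]\dd t\le\big|\Tr\tilde f(R_+)-\Tr\tilde f(R_-)\big| .
\end{equation}

The two potentials differ only in the disc $\{|x|<2a\}$. By interior elliptic regularity and \eqref{eq:m}, $R_\pm$ maps ${\rm L}^2$ into the Sobolev space $W^{2,2}$ of this disc with norm at most $Cm(0)^2$. The embedding of that space into ${\rm L}^2$ has singular values $O(j^{-1})$. The resolvent equation therefore shows that the $j$th singular value of $R_+-R_-$ is at most $Cm(0)^4j^{-2}$.

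Split $R_+-R_-$ into a self-adjoint part of rank at most $k$ and a remainder of trace norm at most $Cm(0)^4/k$. By interlacing, the first part changes $\Tr\tilde f$ by at most $2k|I|$. By Lidskii's inequality, the second changes it by at most $Cm(0)^4/k$. With $k=\lceil|I|^{-1/2}\rceil$, the right-hand side of \eqref{eq:ssf} is at most $Cm(0)^4|I|^{1/2}$, uniformly in the square.

As the square grows, the operators converge in the strong resolvent sense. Since $I$ is open, the bound passes to the limit by lower semicontinuity and Fatou's lemma. The lemma follows because $t$ has a bounded conditional density.
\end{proof}

The second lemma replaces the exact subharmonicity of Subsection~\ref{sec:main}. It is a vector-valued relative of the similarity principle for $\bar\partial$-inequalities, which is used for planar unique continuation in \cite{KSW}.

\begin{lemma}\label{lem:log}
One has $\Delta(\eta*\log S)\ge-Cm^2$. Moreover, $\log S\le\eta*\log S+Cm^2$ almost everywhere.
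\end{lemma}

\begin{proof}
Fix the data in $\mathcal F$ and put
\[
 F:=\big(\Psi,\ m^{-1}\overline{D\Psi},\ |I|^{1/4}\big).
\]
We regard the first two components as taking values in the Hilbert space of $\ell^2$-valued square-integrable functions of the $t_y$. Then $|F|^2=S$. By \eqref{eq:m}, \eqref{eq:Psi} and elliptic regularity, $F\in W^{1,2}_{\rm loc}$.

Let $q:=\operatorname{diag}(1,-1,0)$ act on the three components, and put
\[
 \mathcal D:=\partial-\tfrac B4\bar z\,q,\qquad\bar{\mathcal D}:=\bar\partial+\tfrac B4z\,q .
\]
Then $[\bar{\mathcal D},\mathcal D]=-\frac B2q$. We have $(\bar\partial-\frac B4z)\overline{D\Psi}=-\overline{D^\dagger D\Psi}$ and $2D^\dagger D\Psi=(H-V-\frac B2)\Psi$. Hence \eqref{eq:m} and \eqref{eq:Psi} imply
\begin{equation}\label{eq:dbar}
 |\bar{\mathcal D}F|\le Cm\,|F| .
\end{equation}

Put $p_1:=\langle F,\mathcal DF\rangle/S$ and $p_2:=\langle F,\bar{\mathcal D}F\rangle/S$. The product rule gives $\partial\log S=p_1+\bar p_2$ and
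\[
 \bar\partial p_1-\partial p_2=\Big(\frac{|\mathcal DF|^2}S-|p_1|^2\Big)-\Big(\frac{|\bar{\mathcal D}F|^2}S-|p_2|^2\Big)-\frac B2\,\frac{\langle F,qF\rangle}S .
\]
Since $S\ge|I|^{1/2}$, these identities extend from smooth $F$ to $F\in W^{1,2}_{\rm loc}$ in the sense of distributions. The first bracket is non-negative by the Cauchy--Schwarz inequality. Therefore
\[
 \bar\partial\partial\log S\ge2\operatorname{Re}\partial p_2-|\bar{\mathcal D}F|^2/S-B/2 .
\]
In view of \eqref{eq:dbar}, there is a real vector field $\mathbf b$ such that
\begin{equation}\label{eq:div}
 \Delta\log S\ge\operatorname{div}\mathbf b-Cm^2,\qquad|\mathbf b|\le Cm .
\end{equation}

Convolution with $\eta$ gives the first assertion, since $m$ varies by a bounded factor over bounded distances. For the second, let $\Phi\ge0$ be the radial solution of $-\Delta\Phi=\delta_0-\eta$ supported in $\{|x|\le a/2\}$. Both $\Phi$ and $\nabla\Phi$ are integrable. By \eqref{eq:div},
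\[
 \log S-\eta*\log S=-\Phi*\Delta\log S\le|\nabla\Phi|*|\mathbf b|+C\,\Phi*m^2\le Cm^2 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Ba} C.~Bandle, \emph{Isoperimetric inequalities and applications}, Pitman, Boston, 1980.

\bibitem{BC} K.~A.~Benedict and J.~T.~Chalker, ``An exactly solvable model of the disordered two-dimensional electron gas in a strong magnetic field'', \emph{J. Phys. C} \textbf{19} (1986) 3587.

\bibitem{BK} J.~Bourgain and A.~Klein, ``Bounds on the density of states for Schr\"odinger operators'', \emph{Invent. Math.} \textbf{194} (2013) 41--72.

\bibitem{BGI} E.~Br\'ezin, D.~J.~Gross and C.~Itzykson, ``Density of states in the presence of a strong magnetic field and random impurities'', \emph{Nucl. Phys. B} \textbf{235} (1984) 24--44.

\bibitem{BHKL} K.~Broderix, D.~Hundertmark, W.~Kirsch and H.~Leschke, ``The fate of Lifshits tails in magnetic fields'', \emph{J. Stat. Phys.} \textbf{80} (1995) 1--22.

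\bibitem{CLP} G.~Chistyakov, Yu.~Lyubarskii and L.~Pastur, ``On completeness of random exponentials in the Bargmann--Fock space'', \emph{J. Math. Phys.} \textbf{42} (2001) 3754--3768.

\bibitem{CH} J.-M.~Combes and P.~D.~Hislop, ``Localization for some continuous, random Hamiltonians in $d$-dimensions'', \emph{J. Funct. Anal.} \textbf{124} (1994) 149--180.

\bibitem{CHK} J.-M.~Combes, P.~D.~Hislop and F.~Klopp, ``An optimal Wegner estimate and its application to the global continuity of the integrated density of states for random Schr\"odinger operators'', \emph{Duke Math. J.} \textbf{140} (2007) 469--498.

\bibitem{CHKR} J.-M.~Combes, P.~D.~Hislop, F.~Klopp and G.~Raikov, ``Global continuity of the integrated density of states for random Landau Hamiltonians'', \emph{Comm. Partial Differential Equations} \textbf{29} (2004) 1187--1213.

\bibitem{CHN} J.-M.~Combes, P.~D.~Hislop and S.~Nakamura, ``The $L^p$-theory of the spectral shift function, the Wegner estimate, and the integrated density of states for some random operators'', \emph{Commun. Math. Phys.} \textbf{218} (2001) 113--130.

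\bibitem{DMP} T.~C.~Dorlas, N.~Macris and J.~V.~Pul\'e, ``Characterization of the spectrum of the Landau Hamiltonian with delta impurities'', \emph{Commun. Math. Phys.} \textbf{204} (1999) 367--396.

\bibitem{E1} L.~Erd\H{o}s, ``Lifschitz tail in a magnetic field: the nonclassical regime'', \emph{Probab. Theory Relat. Fields} \textbf{112} (1998) 321--371.

\bibitem{E2} L.~Erd\H{o}s, ``Lifschitz tail in a magnetic field: coexistence of classical and quantum behavior in the borderline case'', \emph{Probab. Theory Relat. Fields} \textbf{121} (2001) 219--236.

\bibitem{HLMW} T.~Hupfer, H.~Leschke, P.~M\"uller and S.~Warzel, ``Existence and uniqueness of the integrated density of states for Schr\"odinger operators with magnetic fields and unbounded random potentials'', \emph{Rev. Math. Phys.} \textbf{13} (2001) 1547--1581; arXiv:math-ph/0010013.

\bibitem{HLMW2} T.~Hupfer, H.~Leschke, P.~M\"uller and S.~Warzel, ``The absolute continuity of the integrated density of states for magnetic Schr\"odinger operators with certain unbounded random potentials'', \emph{Commun. Math. Phys.} \textbf{221} (2001) 229--254.

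\bibitem{HLW} T.~Hupfer, H.~Leschke and S.~Warzel, ``Poissonian obstacles with Gaussian walls discriminate between classical and quantum Lifshits tailing in magnetic fields'', \emph{J. Stat. Phys.} \textbf{97} (1999) 725--750.

\bibitem{KSW} C.~Kenig, L.~Silvestre and J.-N.~Wang, ``On Landis' conjecture in the plane'', \emph{Comm. Partial Differential Equations} \textbf{40} (2015) 766--789.

\bibitem{Sz} A.-S.~Sznitman, \emph{Brownian motion, obstacles and random media}, Springer, Berlin, 1998.

\end{thebibliography}

\end{document}
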